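# Minimax estimation of the predictive density in sparse Gaussian models: the risk to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Kullback–Leibler prediction of an $n$-dimensional Gaussian vector whose mean has at most $s=o(n)$ nonzero entries. Mukherjee and Johnstone found the leading term $(1+r)^{-1}s\log(n/s)$ of the minimax risk, where $r$ is the ratio of future to past variance. We determine the risk up to an error $O(s(s/n)^\kappa)+o(1)$ with $\kappa>0$. This gives an expansion to all logarithmic orders, and the total error tends to zero when $s$ is at most a small power of $n$. The second term is negative, has order $s\sqrt{\log(n/s)}$, and involves a Gaussian quantile determined by $r$. A bounded correction is the divergence of a binomial law from its Poisson approximation. We give a least favorable prior and an explicit estimator that are optimal to the same accuracy. Adaptation to unknown $s$ costs about $\frac12\log s$, and in the very sparse range this cost cannot be avoided.

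## 1. Introduction

A predictive density turns past data into a probability forecast for an observation not yet made. Its Kullback–Leibler (K–L) risk is the expected shortfall in logarithmic score relative to a forecaster who knows the parameter. Additive differences in risk therefore have a direct meaning, for example as differences in code length.

For a sparse Gaussian mean, Mukherjee and Johnstone (2015), cited below as MJ, found the minimax risk up to a factor $1+o(1)$. The subject of this paper is what that factor conceals.

### 1.1. Main results

We state the results first and discuss related work in Section 1.2. After scaling the past variance to one, the model is

$$X\sim N_n(\theta,I),\qquad Y\sim N_n(\theta,rI),\tag{1}$$

with $X$ and $Y$ independent given $\theta$. The ratio $r\in(0,\infty)$ is known and fixed. Write $\phi_r$ for the centered normal density with covariance $rI$, and $\phi,\Phi$ for the standard normal density and distribution function. A predictive density $\hat p(y|x)$ has risk

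$$\rho(\theta,\hat p)=E_\theta\log\frac{\phi_r(Y-\theta)}{\hat p(Y|X)}.$$

For a prior $\pi$, let $B(\pi,\hat p)=\int\rho(\theta,\hat p)\,\pi(d\theta)$. Its minimum $B(\pi)$ is attained by the Bayes predictive density $\int\phi_r(y-\theta)\,\pi(d\theta|x)$. Put

$$\Theta_n[s]=\{\theta\in\mathbb R^n:\|\theta\|_0\le s\},\qquad R_N(\Theta_n[s])=\inf_{\hat p}\sup_{\theta\in\Theta_n[s]}\rho(\theta,\hat p).$$

Throughout, $s=s_n\ge1$ is an integer and $s/n\to0$. Bounded $s$ is allowed. Theorem 1A of MJ says that

$$R_N(\Theta_n[s])\sim(1+r)^{-1}s\log(n/s).\tag{2}$$

Our refinement uses the parameters

$$v=\frac r{1+r},\quad \alpha=1-v,\quad z=\Phi^{-1}(\alpha),\quad \eta=\frac sn,\quad \lambda=\sqrt{2\log\frac{2(1-\eta)}\eta}.\tag{3}$$

With $Z\sim N(0,1)$, define

$$g(x)=(1+e^{-x})\log(1+e^x),\qquad \zeta_b=bZ+\tfrac12(b^2-\lambda^2),\tag{4}$$

$$F_\lambda(b)=\tfrac12\alpha b^2+1-Eg(\zeta_b),\qquad \Psi(\lambda)=\max_{b\ge0}F_\lambda(b).\tag{5}$$

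Finally, let

$$D_s=\mathrm{KL}\big(\mathrm{Bin}(s,\alpha)\,\big\|\,\mathrm{Poi}(s\alpha)\big).\tag{6}$$

This sequence is bounded. It starts at $D_1=\alpha+v\log v$ and converges to $-\frac12(\alpha+\log v)$; see Appendix A.3.

**Theorem 1A.** *Fix $r\in(0,\infty)$. There is $\kappa=\kappa(r)\in(0,1)$ such that, whenever $\eta=s/n\to0$,*

$$R_N(\Theta_n[s])=s\Psi(\lambda)-D_s+O(s\eta^\kappa)+o(1).\tag{7}$$

*The function $\Psi$ has an asymptotic expansion to all orders in $1/\lambda$, beginning*

$$\Psi(\lambda)=\frac{\alpha\lambda^2}2-\phi(z)\lambda+\alpha-z\phi(z)-\Big(1+\frac{\pi^2}6+\frac{z^2}2\Big)\frac{\phi(z)}\lambda+O(\lambda^{-2}).\tag{8}$$

If $s\le n^{\kappa/2}$, then $s\eta^\kappa\to0$, and (7) gives the unnormalized minimax risk with vanishing error. In the whole range covered by (2),

$$\frac{R_N(\Theta_n[s])}s=\alpha\log\frac ns-\phi(z)\sqrt{2\log\frac ns}+\alpha\log(2e)-z\phi(z)-\frac{D_s}s+o(1).\tag{9}$$

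For example, with equal variances and one nonzero mean,

$$R_N(\Theta_n[1])=\tfrac12\log n-\sqrt{\pi^{-1}\log n}+\log2+o(1).$$

Thus (2) overstates the risk by a relative amount of order $(\log(n/s))^{-1/2}$. (The lower bound in Theorem 6 of MJ is to be read with the factor $1+o(1)$ that appears in its proof.)

Next we describe the least favorable signal size. Let $\sigma(x)=(1+e^{-x})^{-1}$. For $\eta\le\alpha/2$, the maximum in (5) is attained at the unique positive root $t=t(\lambda)$ of the *detection equation*

$$E\sigma(\zeta_t)=\alpha.\tag{10}$$

It satisfies $t=\lambda+z+O(1/\lambda)$. Put $\mu=\sqrt v\,t$. Let $\Pi_s$ be the uniform distribution on vectors with exactly $s$ nonzero entries, each equal to $\pm\mu$, and let $\hat p_s$ be its Bayes predictive density.

**Theorem 1B.** *If $\eta\to0$, then*

$$B(\Pi_s)=R_N(\Theta_n[s])+O(s\eta^\kappa)+o(1).$$

The rule $\hat p_s$ has unbounded risk, so it needs protection against large signals. We take the marginal of $\Pi_s$,

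$$\pi_3=(1-\eta)\delta_0+\tfrac\eta2(\delta_\mu+\delta_{-\mu}),\tag{11}$$

and add a low uniform floor:

$$\pi_F(d\theta)=\pi_3(d\theta)+\frac{(1-\eta)\gamma}{\sqrt{2\pi}}\,d\theta,\qquad \gamma=e^{-(1+\delta)\lambda^2/2},\quad\delta=\tfrac12\alpha v^2.\tag{12}$$

The generalized Bayes rule $\hat p_F$ of $\pi_F$ is a mixture of the four laws $N(0,r)$, $N(\pm\mu,r)$ and $N(x,1+r)$. Let $\hat p_F^n(y|x)=\prod_i\hat p_F(y_i|x_i)$ and

$$\hat p_*=(1-\lambda^{-1})\,\hat p_s+\lambda^{-1}\hat p_F^n.\tag{13}$$

**Theorem 1C.** *If $\eta\to0$, then*

$$\sup_{\theta\in\Theta_n[s]}\rho(\theta,\hat p_*)=R_N(\Theta_n[s])+O(s\eta^\kappa)+o(1).$$

The product rule $\hat p_F^n$ alone has maximum risk at most $s\Psi(\lambda)+O(s\eta^\kappa)$. Mixing it with $\hat p_s$ recovers the term $-D_s$.

### 1.2. Background and previous work

The advantage of Bayes predictive densities over plug-in rules goes back to Aitchison (1975). For model (1), Komaki (2001), George, Liang and Xu (2006) and Brown, George and Xu (2008) developed the theory for an unrestricted mean. Xu and Liang (2010) treated ellipsoids.

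*Sparse prediction.* MJ proved (2) with a threshold rule built on a cluster prior. The same leading constant was later attained by Bayes rules for bi-grid priors [Mukherjee and Johnstone (2022)], for periodic cluster priors [Gangopadhyay and Mukherjee (2021)] and for a calibrated horseshoe prior [Zhai and Ročková (2026)]. These optimality results are all of first order. We know of no earlier determination of the second term.

For unknown $s$, Ročková (2023) obtained the minimax rate up to a constant factor. Zhai and Ročková (2026) give the bound $(1+r)^{-1}s\log n\,(1+o(1))$ without knowledge of $s$, and a smaller bound under a minimum signal condition.

*Comparison with point estimation.* Higher order results for sparse means under quadratic loss appear in Johnstone (1994), Guo, Weng and Maleki (2022) and Han (2026). The familiar lower bounds there, like those of MJ, use signals that are detected with probability tending to zero. Equation (10) has a different meaning. A least favorable signal is invisible in $X$, but would be detected from $(X,Y)$ with limiting probability $1/(1+r)$.

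*Sources of the methods.* The risk decomposition in Section 2.1 is due to George, Liang and Xu (2006); we use the sparse form of Mukherjee and Johnstone (2022). The latter paper also studies bounded uniform slabs, and Yano, Kaneko and Komaki (2021) use improper slabs for sparse Poisson prediction. Adding a little mass to a least favorable prior to control risk elsewhere is a device from universal coding [Xie and Barron (1997)]. Mixing densities to gain adaptivity is also standard [Yang (2000)].

The comparison of a permutation mixture with its i.i.d. counterpart goes back to Hannan and Robbins (1955). General bounds are given by Han and Niles-Weed (2024) and Liang and Han (2025). We need an exact limit in a special case and compute it directly. The independent blocks prior in Lemma 6 is taken from Section 5.1 of MJ.

### 1.3. Further results

*Unknown sparsity.* The rules above depend on $s$. The next result measures the price of removing this dependence.

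**Proposition 1.** *Fix $r\in(0,\infty)$.*

(a) *There is an explicit rule $\hat p_A$, depending only on $n$ and $r$, such that whenever $s/n\to0$,*

$$\sup_{\Theta_n[s]}\rho(\theta,\hat p_A)\le R_N(\Theta_n[s])+\tfrac12\log s+2\log\log(3s)+O(1+s\eta^\kappa).$$

(b) *There is $C=C(r)$ such that, for all large $n$, all integers $1\le m\le\frac12n^{\kappa/2}$ and every rule $\hat p$,*

$$\max_{m\le s\le2m}\Big\{\sup_{\Theta_n[s]}\rho(\theta,\hat p)-R_N(\Theta_n[s])\Big\}\ge\tfrac12\log m-C.$$

In particular, $\hat p_A$ attains the first two terms of (9) at every sparsity level $s=o(n)$. When $s\to\infty$ it attains the constant term too. The price $\frac12\log s$ has the form of the usual coding cost of one unknown parameter [Clarke and Barron (1990)], with $s$ as the effective sample size.

*Univariate prediction problem.* As in MJ, consider (1) with $n=1$. Let $\mathfrak m(\eta)$ be the set of probability measures with $\pi(\theta\ne0)\le\eta$, and put

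$$\beta(\eta,r)=\inf_{\hat p}\sup_{\pi\in\mathfrak m(\eta)}B(\pi,\hat p).$$

**Theorem 2.** *Fix $r\in(0,\infty)$. There is $c=c(r)>0$ such that, as $\eta\to0$:*

A. $\beta(\eta,r)=\eta\Psi(\lambda)+O(\eta^{1+c})$.

B. $B(\pi_3)=\beta(\eta,r)+O(\eta^{1+c})$.

C. $\sup_{\pi\in\mathfrak m(\eta)}B(\pi,\hat p_F)=\beta(\eta,r)+O(\eta^{1+c})$.

### 1.4. Organization of the paper

Section 2 records the basic identities and explains the result informally. Sections 3 and 4 prove the two halves of Theorem 2, and Section 3 also proves (8). Section 5 proves Theorems 1A–1C and Proposition 1. The Appendix contains some elementary probability estimates.

*Glossary.* Parameters: $v,\alpha,z,\eta,\lambda$ (3); $t,\mu$ (10); $\gamma,\delta$ (12). Risk terms: $F_\lambda,\Psi$ (5); $D_s$ (6). Priors: $\Pi_s$, before Theorem 1B; $\pi_3$ (11); $\pi_F$ (12). Their Bayes rules are $\hat p_s,\hat p_3,\hat p_F$. A superscript $n$ denotes a product rule.

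The positive constants $c,C$ depend only on $r$ and may change between lines. Estimates are asserted for sufficiently small $\eta$. Since $e^{-\lambda^2/2}\asymp\eta$, powers of $\lambda$ can be absorbed into $O(\eta^c)$.

## 2. Proof overview and interpretation

### 2.1. Connections between multivariate and univariate settings

The statistic $U=\sqrt v\,(X+Y/r)$ is sufficient for $\theta$ and has law $N_n(\theta/\sqrt v,I)$. In one dimension, define

$$\ell_b(u)=e^{bu-b^2/2-\lambda^2/2},\qquad N_b(u)=1+\ell_b(u)+\ell_b(-u).$$

We have

$$\phi(x-\theta)\phi_r(y-\theta)=\phi(x)\phi_r(y)\exp\{\theta u/\sqrt v-\theta^2/(2v)\}$$

and $\eta/2=(1-\eta)e^{-\lambda^2/2}$. Integrating against the two priors gives

$$\hat p_3(y|x)=\phi_r(y)\frac{N_t(u)}{N_\mu(x)},\qquad \hat p_F(y|x)=\phi_r(y)\frac{N_t(u)+\sqrt v\,\gamma e^{u^2/2}}{N_\mu(x)+\gamma e^{x^2/2}}.\tag{14}$$

Writing $\theta=\sqrt v\,\tau$, so that $\theta^2/(2r)=\alpha\tau^2/2$, we obtain

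$$\rho(\theta,\hat p_3)=\tfrac12\alpha\tau^2-E\log N_t(\tau+Z)+E\log N_\mu(\theta+Z).\tag{15}$$

The same formula holds for $\hat p_F$ with its own numerator and denominator. Since $\ell_b(x)\le e^{(x^2-\lambda^2)/2}$, both denominators lie between $1$ and $1+3e^{(x^2-\lambda^2)/2}$.

Put $q=\sqrt{1+\alpha v}$. Then

$$q>1,\qquad \alpha q<1,\qquad 1-vq^2=\alpha-2\delta>0.\tag{16}$$

Appendix A.1 shows that

$$\sup_{|\theta|\le\sqrt v\,q\lambda}E\log\big(1+3e^{((\theta+Z)^2-\lambda^2)/2}\big)=O(\eta^c).\tag{17}$$

So the denominator is negligible for $|\tau|\le q\lambda$.

In $n$ dimensions, let $\mathbb P$ be the joint law of $(\theta,X,Y)$ under the prior $\pi_3^{\otimes n}$, and let $S=\|\theta\|_0$. The joint law under $\Pi_s$ is $\mathbb P_s=\mathbb P(\,\cdot\,|S=s)$, with expectation $\mathbb E_s$. By Bayes' formula, the likelihood ratios of $\mathbb P_s$ to $\mathbb P$ based on $(X,Y)$ and on $X$ are

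$$H^U=\frac{\mathbb P(S=s|U)}{\mathbb P(S=s)},\qquad H^X=\frac{\mathbb P(S=s|X)}{\mathbb P(S=s)}.$$

Each coordinate has law $\pi_3$ under $\Pi_s$, so $B(\Pi_s,\hat p_3^n)=nB(\pi_3)$. This gives the exact relations

$$\hat p_s=\hat p_3^n\,\frac{H^U}{H^X},\qquad B(\Pi_s)=nB(\pi_3)-\mathbb E_s\log H^U+\mathbb E_s\log H^X.\tag{18}$$

The rest of this section is informal and is not used in the proofs.

### 2.2. Lower bound heuristics

Put the atoms at $\pm\sqrt v(\lambda+a)$. At a true signal, the log posterior odds based on $U$ are about $\lambda(Z+a)$. The signal is therefore detected with probability about $\Phi(a)$. By (15), its risk is about

$$\tfrac12\alpha\lambda^2+\lambda\{\alpha a-E(Z+a)_+\}.$$

The expression in braces is largest when $\Phi(a)=\alpha$, where it equals $-\phi(z)$. This is the second term of (8).

The number of signals detected in $U$ is nearly $\mathrm{Bin}(s,\alpha)$ under $\mathbb P_s$ and nearly $\mathrm{Poi}(s\alpha)$ under $\mathbb P$. This count carries essentially all the information that separates the two laws. Through (18), it accounts for $-D_s$.

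### 2.3. Upper bound heuristics

The detection equation makes $\pm\mu$ approximate stationary points of the risk of $\hat p_3$, with curvature of order $-\lambda$. The floor in (12) is too low to disturb these two peaks. It is high enough to keep the risk below their level when $|\tau|\ge q\lambda$.

Consequently, $\hat p_F^n$ comes close to its maximum risk only within Euclidean distance $o(1)$ of the support of $\Pi_s$. At such points the data have almost the same law as at a support point, and $\hat p_s$ gains $D_s$. At all other points, $\hat p_F^n$ has enough slack to pay for its small weight in (13).

## 3. Theorem 2B: Univariate lower bound proof

Direct differentiation gives

$$g'(x)=1-e^{-x}\log(1+e^x)\in(0,1),\qquad g+g'=1+\log(1+e^x),\qquad g'+g''=\sigma.\tag{19}$$

Since $g(-\infty)=1$, it follows that $1\le g(x)\le1+\log(1+e^x)$. Also $|g''|\le1$.

**Lemma 3.** *For $\eta\le\alpha/2$, equation (10) has a unique positive root $t$, and $t$ maximizes $F_\lambda$. As $\lambda\to\infty$,*

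$$\frac{t^2-\lambda^2}{2t}=z+O(\lambda^{-2}),\qquad t=\lambda+z+O(\lambda^{-1}),\qquad \frac{dt}{d\lambda}=O(1).$$

*Moreover, $\Psi$ has an expansion to all orders in $1/\lambda$, beginning with (8).*

*Proof.* For $f=g$ or $f=\sigma$, Gaussian integration by parts gives

$$\frac d{db}Ef(\zeta_b)=E[(Z+b)f'(\zeta_b)]=b\,E(f''+f')(\zeta_b).$$

Hence $F_\lambda'(b)=b\{\alpha-E\sigma(\zeta_b)\}$. Because $\sigma''+\sigma'=2\sigma'(1-\sigma)>0$, the function $E\sigma(\zeta_b)$ is strictly increasing in $b$. It equals $\eta/(2-\eta)<\alpha$ at $b=0$ and tends to $1$. So $F_\lambda$ has exactly one positive critical point, which is its maximizer.

For the expansion, put

$$k(x)=g(x)-x_+-1\{x<0\},\qquad h(a)=E(Z+a)_+-\alpha a=\phi(a)+a\{\Phi(a)-\alpha\}.$$

Then $|k(x)|\le Ce^{-|x|/2}$, while $h(z)=\phi(z)$, $h'(z)=0$ and $h''=\phi$. By (19),

$$k(x)=\{\log(1+e^x)-x_+\}+\{1\{x\ge0\}-g'(x)\}.$$

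The two terms integrate to $\pi^2/6$ and $1$, so $k_0:=\int k=1+\pi^2/6$.

Substitute $b=a+\sqrt{\lambda^2+a^2}$. Then $b^2=\lambda^2+2ab$ and $\zeta_b=b(Z+a)$, so

$$F_\lambda(b)=\tfrac12\alpha\lambda^2-bh(a)+\Phi(a)-\frac1b\int k(x)\phi(a-x/b)\,dx.\tag{20}$$

Put $\epsilon=1/\lambda$ and $T=\epsilon a+\sqrt{1+\epsilon^2a^2}$. Then $F_\lambda(b)=\frac12\alpha\lambda^2+\lambda G(a,\epsilon)$, where

$$G(a,\epsilon)=-Th(a)+\epsilon\Phi(a)-\frac{\epsilon^2}T\int k(x)\phi(a-\epsilon x/T)\,dx.$$

This function is $C^\infty$ on $\mathbb R^2$, because $T>0$ and $k$ decays exponentially. Its Taylor expansion in $\epsilon$ is

$$G(a,\epsilon)=-h(a)+\epsilon\{\Phi(a)-ah(a)\}-\epsilon^2\{\tfrac12a^2h(a)+k_0\phi(a)\}+O(\epsilon^3).$$

The derivatives of $h(a)$ and of $\Phi(a)-ah(a)$ both vanish at $z$. Thus $\partial_aG(z,\epsilon)=O(\epsilon^2)$, while $\partial_a^2G(z,0)=-\phi(z)\ne0$. The implicit function theorem gives a $C^\infty$ curve of critical points $a(\epsilon)=z+O(\epsilon^2)$. By uniqueness it corresponds to $b=t$, which proves the claims about $t$.

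Finally, $G(a(\epsilon),\epsilon)$ is $C^\infty$ near zero and equals $G(z,\epsilon)+O(\epsilon^4)$. Taylor's theorem gives the full expansion and (8). ∎

**Lemma 4.** *As $\eta\to0$, $B(\pi_3)=\eta\Psi(\lambda)+O(\eta^{1+c})$.*

*Proof.* Under $\pi_3$, the densities of $U$ and $X$ are $(1-\eta)N_t\phi$ and $(1-\eta)N_\mu\phi$. Averaging (15) gives

$$B(\pi_3)=\tfrac12\eta\alpha t^2-\Gamma(t)+\Gamma(\mu),\qquad \Gamma(b)=(1-\eta)\int N_b\log N_b\;\phi.$$

We have $N\log N=(N-1)\,g(\log(N-1))$ and $(1-\eta)\ell_b(u)\phi(u)=\frac\eta2\phi(u-b)$. By symmetry,

$$\Gamma(b)=\eta\,Eg\big(\log\{N_b(b+Z)-1\}\big),\qquad \log\{N_b(b+Z)-1\}=\zeta_b+\log(1+e^{-2b(b+Z)}).\tag{21}$$

The inequality $\log(1+x)\le2\sqrt x$ gives

$$E\log(1+e^{-2t(t+Z)})\le2e^{-t^2/2}=O(\eta^c).\tag{22}$$

Since $0<g'<1$, we conclude that $\Gamma(t)=\eta\{Eg(\zeta_t)+O(\eta^c)\}$.

For the last term, the bounds on $g$ give

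$$1\le\Gamma(\mu)/\eta\le1+E\log N_\mu(\mu+Z).$$

The right side is $1+O(\eta^c)$ by (17), because $t\le q\lambda$. Hence $B(\pi_3)=\eta\{F_\lambda(t)+O(\eta^c)\}$. ∎

The same calculation gives Bayes risk $\eta\{F_\lambda(b)+O(\eta^c)\}$ for atoms at $\pm\sqrt v\,b$, for any $b=\lambda+O(1)$. The location $\lambda_f=\sqrt{2v\log((1-\eta)/\eta)}$ used by MJ corresponds to $a\to0$ in (20). It yields the second term $-\phi(0)\lambda$, which is least favorable only when $r=1$.

## 4. Theorem 2C: Univariate upper bound proof

Put $\bar g=Eg'(\zeta_t)\in(0,1)$. The negative term in (24) below is needed for the multivariate problem.

**Lemma 5.** *For small $\eta$ and every $\theta\in\mathbb R$,*

$$\rho(0,\hat p_F)\le\eta\bar g+C\eta^{1+c},\tag{23}$$

$$\rho(\theta,\hat p_F)\le\Psi(\lambda)-\bar g+C\eta^c-c\lambda\min\{(|\theta|-\mu)^2,1\}.\tag{24}$$

*Proof.* Define

$$f(\tau)=\tfrac12\alpha\tau^2-E\log\{1+\ell_t(\tau+Z)\}.$$

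Since $\log\ell_t(t+Z)=\zeta_t$, identity (19) gives $f(t)=\Psi(\lambda)-\bar g$.

*Risk at zero.* We have $N_t(u)\le\{1+\ell_t(u)\}(1+e^{-2tu})$. So (15) and (22) imply $\rho(\mu,\hat p_3)\ge f(t)-C\eta^c$. By Lemma 4,

$$(1-\eta)\rho(0,\hat p_3)=B(\pi_3)-\eta\rho(\mu,\hat p_3)\le\eta\bar g+C\eta^{1+c}.$$

By (14),

$$\rho(0,\hat p_F)\le\rho(0,\hat p_3)+E\log(1+\gamma e^{Z^2/2}).$$

The last term is $O(\lambda\gamma)=O(\eta^{1+c})$ by (A.1). This proves (23).

*Maximum risk: moderate signals.* The risk is even, so take $\theta=\sqrt v\,\tau\ge0$. Suppose first that $\tau\le q\lambda$. By (14) and (17), $\rho(\theta,\hat p_F)\le f(\tau)+C\eta^c$. Since $|\theta-\mu|\le|\tau-t|$, it suffices to show that

$$f(\tau)\le f(t)-c\lambda\min\{(\tau-t)^2,1\},\qquad0\le\tau\le q\lambda.\tag{25}$$

Put $a=(t^2-\lambda^2)/(2t)$, which tends to $z$. Then

$$f'(t+d)=\alpha(t+d)-t\psi(d),\qquad \psi(d)=E\sigma\big(t(Z+a+d)\big).$$

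The detection equation says that $\psi(0)=\alpha$. Hence $f'(t)=0$ exactly.

If $\Lambda$ has distribution function $\sigma$, then $\psi(d)=E\Phi(a+d-\Lambda/t)$. It follows that $\psi(d)\to\Phi(z+d)$ and $\psi'(d)\to\phi(z+d)$, uniformly in $d$. Using (16), fix $A\ge1$ such that

$$\Phi(z+A)>\alpha q,\qquad \alpha A>1+E(Z+z)_+.$$

There are three ranges.

* If $|\tau-t|\le A$, then $f''(\tau)=\alpha-t\psi'(\tau-t)\le-c\lambda$. Together with $f'(t)=0$, this gives (25).
* If $t+A\le\tau\le q\lambda$, then $f'(\tau)\le\alpha q\lambda-t\psi(A)<0$. So $f(\tau)\le f(t+A)\le f(t)-c\lambda$.
* If $0\le\tau\le t-A$, then $f(\tau)\le\frac12\alpha(t-A)^2$. Also $f(t)\ge\frac12\alpha t^2-\log2-tE(Z+a)_+$. So $f(\tau)\le f(t)-t/2$ for large $\lambda$.

This proves (25).

*Maximum risk: large signals.* Now let $\tau\ge q\lambda$. Keeping only the floor term in the numerator of (14), we have

$$E_\theta\log\{N_t(U)+\sqrt v\,\gamma e^{U^2/2}\}\ge\tfrac12\{\tau^2-(1+\delta)\lambda^2\}-C.$$

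The logarithm of the denominator is at most $\log4+\frac12(X^2-\lambda^2)_+$. Write $(x^2-\lambda^2)_+=x^2-\lambda^2+(\lambda^2-x^2)_+$. The last function is $2\lambda$-Lipschitz, so

$$E_\theta\log\{N_\mu(X)+\gamma e^{X^2/2}\}\le\tfrac12\{v\tau^2-\lambda^2+(\lambda^2-v\tau^2)_+\}+\lambda+C.$$

Insert both bounds in the risk decomposition. Using $\alpha+v=1$ and then (16),

$$\rho(\theta,\hat p_F)\le\tfrac12\{\delta\lambda^2+(\lambda^2-v\tau^2)_+\}+\lambda+C\le\tfrac12(\alpha-\delta)\lambda^2+\lambda+C.$$

Since $f(t)=\frac12\alpha\lambda^2+O(\lambda)$, this is at most $f(t)-\lambda$ for large $\lambda$. This completes (24). ∎

Every $\pi\in\mathfrak m(\eta)$ can be written $(1-\eta)\delta_0+\eta\nu$ for a probability measure $\nu$. Lemma 5 therefore gives

$$B(\pi_3)\le\beta(\eta,r)\le\sup_{\pi\in\mathfrak m(\eta)}B(\pi,\hat p_F)\le\eta\Psi(\lambda)+C\eta^{1+c}.$$

With Lemma 4, this proves all parts of Theorem 2.

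## 5. Theorem 1: Multivariate minimax risk

### 5.1. Lower bound proof: Theorem 1B

Two lemmas control the likelihood ratios in (18). They will also be used for the upper bound. Write $\mathbb P_s^X$ and $\mathbb P^X$ for the laws of $X$.

**Lemma 6.** *For small $\eta$:*

(a) $H^U\le e\sqrt s$.

(b) $0\le\mathbb E_s\log H^X\le\mathrm{KL}(\mathbb P_s^X\|N_n(0,I))\le Cs\eta^c$.

(c) $\mathbb E_s[\log(\hat p_F^n/\hat p_3^n)]_+\le Cs\eta^c$.

*Proof.* (a) The numbers $a_j=e^{-j}j^j/j!$ decrease in $j$. By Stirling's inequality,

$$\mathbb P(S=s)=a_sa_{n-s}/a_n\ge a_s\ge(e\sqrt s)^{-1}.$$

(b) The quantity $\mathbb E_s\log H^X$ equals $\mathrm{KL}(\mathbb P_s^X\|\mathbb P^X)$ and so is nonnegative. The log likelihood ratio of $\mathbb P^X$ to $N_n(0,I)$ is a sum over coordinates, and $\mathbb P_s^X$ and $\mathbb P^X$ have the same marginals. Hence

$$\mathrm{KL}(\mathbb P_s^X\|N_n(0,I))=\mathbb E_s\log H^X+\mathrm{KL}(\mathbb P^X\|N_n(0,I)),$$

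which gives the second inequality.

For the third, generate $\Pi_s$ as follows. Choose $s$ disjoint blocks of size $m=\lfloor n/s\rfloor$ uniformly at random. In each block, independently, put one entry $\pm\mu$ with uniform position and sign. By convexity, the divergence is at most $s$ times that of one block.

The likelihood ratio of a block is $m^{-1}\sum_{j\le m}L(X_j)$, where $L(x)=e^{-\mu^2/2}\cosh(\mu x)\le e^{x^2/2}$. By symmetry we may put the signal $+\mu$ in the first position. Jensen's inequality over the other coordinates bounds the block divergence by

$$E\log\{1+m^{-1}L(\mu+Z)\}.$$

Since $m^{-1}\le\eta/(1-\eta)=2e^{-\lambda^2/2}$, this is $O(\eta^c)$ by (17).

(c) By (14), $\hat p_F/\hat p_3\le1+\gamma e^{u^2/2}/N_t(u)$. At a null coordinate, use $N_t\ge1$ and (A.1) with $b^2=(1+\delta)\lambda^2$. The expected logarithm of the bound is then $O(\eta^{1+c})$. At a signal coordinate, take $u=t+Z$ by symmetry and use

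$$\gamma e^{u^2/2}/N_t(u)\le\gamma e^{u^2/2}/\ell_t(u)=e^{(Z^2-\delta\lambda^2)/2}.$$

Now (A.1) gives $O(\eta^c)$. Summing over coordinates proves (c). ∎

**Lemma 7.** *Suppose $\eta\to0$, and either $s$ is constant or $s\to\infty$. There is an integrable random variable $\xi$ such that $D_s\to E\xi$, the law of $\log H^U$ under $\mathbb P_s$ converges to that of $\xi$, and*

$$\limsup\mathbb E_s\log H^U\le E\xi.$$

*Proof.* Put $p(u)=1-1/N_t(u)$. Under $\mathbb P$, given $U$, the count $S$ is a sum of independent Bernoulli variables with means $p_i=p(U_i)$.

The function $H^U$ is invariant under permutations and sign changes. To find its law under $\mathbb P_s$, we may therefore take $U_i=t+Z_i$ for $i\le s$ and $U_i=Z_i$ for $i>s$, with independent standard normal $Z_i$. By (21) and Lemma 3,

$$p(t+Z)\to1\{Z>-z\}\quad\text{almost surely},\tag{26}$$

and the limit is Bernoulli with mean $\alpha$. The identity

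$$(1-\eta)\phi(u)p(u)=\tfrac\eta2\{\phi(u-t)+\phi(u+t)\}\{1-p(u)\}$$

then gives

$$\sum_{i>s}Ep_i=sE(1-p_1)=s\{v+o(1)\},\qquad \sum_{i>s}Ep_i^2=sE\{p_1(1-p_1)\}=o(s).\tag{27}$$

*Constant $s$.* By (27) and Chebyshev's inequality, $\sum_{i>s}p_i\to sv$ and $\sum_{i>s}p_i^2\to0$ in probability. Let $K=\#\{i\le s:Z_i>-z\}$, which has law $\mathrm{Bin}(s,\alpha)$. Using (26) and Poisson approximation (Appendix A.2), we obtain, in probability,

$$H^U\to\frac{\mathrm{Poi}(sv)\{s-K\}}{\mathrm{Poi}(s)\{s\}}=\frac{\mathrm{Bin}(s,\alpha)\{K\}}{\mathrm{Poi}(s\alpha)\{K\}}.\tag{28}$$

Let $\xi$ be the logarithm of this limit, so that $E\xi=D_s$. By Lemma 6(a), $\log H^U$ is bounded above. The reverse Fatou lemma gives the last assertion.

*Diverging $s$.* Put $M=\sum_ip_i$ and $V=\sum_ip_i(1-p_i)$. By (27),

$$EM=s,\qquad EV=s\{v+o(1)\},\qquad \operatorname{Var}V\le EV\le s.$$

So $V/s\to v$ in probability, and the event $\mathcal G=\{V\ge sv/2\}$ has probability $1-O(1/s)$.

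The null coordinates contribute $o(s)$ to $\operatorname{Var}M$. The signal coordinates contribute $s$ bounded i.i.d. terms, each with variance tending to $\alpha v$. Hence $(M-s)/\sqrt s$ converges in law to $N(0,\alpha v)$.

Apply the local limit theorem of Appendix A.2 to the numerator and denominator of $H^U$. Uniformly on $\mathcal G$,

$$H^U=\sqrt{s/V}\,\exp\{-(M-s)^2/(2V)\}+o(1).$$

Thus $\log H^U$ converges in law to $\xi=-\frac12\log v-\frac12\alpha Z^2$. Appendix A.3 shows that $D_s\to E\xi$.

On $\mathcal G$, $\log H^U$ is bounded above, so the reverse Fatou lemma applies. By Lemma 6(a), the complement contributes at most $(1+\frac12\log s)\,O(1/s)=o(1)$. ∎

We now choose $\kappa$. Let $c_0\in(0,1]$ be an exponent valid for all the error terms in Lemmas 4–6, and put $\kappa=c_0/3$. Every subsequence of $(n,s_n)$ has a further subsequence of one of two types:

* **Type I:** $s>\eta^{-2\kappa}$. Then $1+\log s+\log\lambda+D_s\le C\sqrt s\le Cs\eta^\kappa$.
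* **Type II:** $s\le\eta^{-2\kappa}$, and $s$ is constant or tends to infinity. Then $s\eta^{c_0}\to0$.

It suffices to treat these two types, provided the constant multiplying $s\eta^\kappa$ depends only on $r$.

By (18), Lemma 4 and Lemma 6(b),

$$B(\Pi_s)\ge s\Psi(\lambda)-Cs\eta^{c_0}-\mathbb E_s\log H^U.$$

Use Lemma 6(a) for Type I and Lemma 7 for Type II. In both cases,

$$B(\Pi_s)\ge s\Psi(\lambda)-D_s-Cs\eta^\kappa-o(1).\tag{29}$$

### 5.2. Upper bound proof: Theorem 1C

Given $\theta\in\Theta_n[s]$, choose a set of exactly $s$ indices containing its support. On this set put $\theta_i^*=\mu$ if $\theta_i\ge0$ and $\theta_i^*=-\mu$ otherwise. Elsewhere put $\theta_i^*=0$. Then $\theta^*$ is a support point of $\Pi_s$.

Apply (24) on the chosen set and (23) off it. Since $\sum_i\min(d_i^2,1)\ge\min(\sum_id_i^2,1)$,

$$\rho(\theta,\hat p_F^n)\le s\Psi(\lambda)+Cs\eta^{c_0}-c\lambda\min\{\|\theta-\theta^*\|^2,1\}.\tag{30}$$

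Put $Q=\hat p_s(Y|X)/\hat p_F^n(Y|X)$. By (13),

$$\rho(\theta,\hat p_*)=\rho(\theta,\hat p_F^n)-E_\theta\Delta,\qquad \Delta=\log\{\lambda^{-1}+(1-\lambda^{-1})Q\}\ge-\log\lambda.\tag{31}$$

We claim that

$$\sup_{\Theta_n[s]}\rho(\theta,\hat p_*)\le s\Psi(\lambda)-D_s+Cs\eta^\kappa+o(1).\tag{32}$$

For Type I, this follows at once from (30) and (31). For Type II, take an arbitrary sequence $\theta=\theta^{(n)}\in\Theta_n[s]$. Passing to a subsequence, we may assume that one of the following cases holds throughout.

*Far from the support:* $\|\theta-\theta^*\|^2\ge\lambda^{-1/2}$. Then

$$\rho(\theta,\hat p_*)\le s\Psi(\lambda)+o(1)-c\sqrt\lambda+\log\lambda.$$

Since $D_s$ is bounded, this is eventually below $s\Psi(\lambda)-D_s$.

*Near the support:* $\|\theta-\theta^*\|^2<\lambda^{-1/2}$. By (30), (31) and Lemma 7, it is enough to prove

$$\liminf E_\theta\Delta\ge E\xi.\tag{33}$$

The laws of $(X,Y)$ under $\theta$ and $\theta^*$ have K–L divergence $\|\theta-\theta^*\|^2/(2v)$. By Pinsker's inequality, their total variation distance is $O(\lambda^{-1/4})$.

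Fix $A>0$. The variable $\min(\Delta,A)$ takes values in $[-\log\lambda,A]$. Replacing $\theta$ by $\theta^*$ therefore changes its mean by $o(1)$. It is also invariant under simultaneous permutations and sign changes of $X$ and $Y$, so its mean under $\theta^*$ equals its mean under $\mathbb P_s$. Since $\Delta\ge\log Q+\log(1-\lambda^{-1})$,

$$E_\theta\Delta\ge\mathbb E_s\min(\log Q,A)-o(1).\tag{34}$$

By (18),

$$\log Q=\log H^U-\log H^X-\log(\hat p_F^n/\hat p_3^n).$$

Lemma 6(b) and Pinsker's inequality give $\mathbb E_s|1/H^X-1|\to0$. Together with Lemma 6(c), this shows that

$$\log Q\ge\log H^U-o_{\mathbb P_s}(1).\tag{35}$$

It remains to control the lower tail of $\log Q$. Under $\mathbb P_s$, the conditional density of $Y$ given $X$ is $\hat p_s$. Hence $\mathbb E_s(1/Q)=1$, and $\mathbb P_s(\log Q<-x)\le e^{-x}$. Writing $[x]_A=\max\{-A,\min(x,A)\}$, we get

$$\mathbb E_s\min(\log Q,A)\ge\mathbb E_s[\log Q]_A-e^{-A}.$$

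The map $[\,\cdot\,]_A$ is bounded, nondecreasing and Lipschitz. So (34), (35) and Lemma 7 give

$$\liminf E_\theta\Delta\ge E[\xi]_A-e^{-A}.$$

Letting $A\to\infty$ proves (33), and hence (32).

*Completion of the proof of Theorems 1A, 1B and 1C.* Since $\Pi_s$ is supported on $\Theta_n[s]$,

$$B(\Pi_s)\le R_N(\Theta_n[s])\le\sup_{\Theta_n[s]}\rho(\theta,\hat p_*).$$

By (29) and (32), all three quantities equal the right side of (7). The expansion of $\Psi$ was proved in Lemma 3. ∎

### 5.3. Proof of Proposition 1

(a) Write $\hat p_F^n[\eta]$ for the product rule calibrated at $\eta$. For $n\ge2/\alpha$, define

$$\hat p_A=\sum_{j\ge1:\ j^2\le\alpha n/2}w_j\,\hat p_F^n[j^2/n],\qquad w_j\propto\frac1{j\log^2(3j)},\quad\sum_jw_j=1.$$

Take $j=\lceil\sqrt s\,\rceil$ and $\tilde s=j^2$, so that $0\le\tilde s-s\le3\sqrt s$. This index occurs in the sum for large $n$. Tildes will denote quantities calibrated at $\tilde\eta=\tilde s/n\le4\eta$, with $\tilde g$ the corresponding value of $\bar g$.

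The series defining the weights converges, and $\hat p_A\ge w_j\hat p_F^n[\tilde\eta]$. Therefore

$$\rho(\theta,\hat p_A)\le\rho(\theta,\hat p_F^n[\tilde\eta])+\tfrac12\log s+2\log\log(3s)+C.$$

For $\theta\in\Theta_n[s]$, Lemma 5 gives

$$\rho(\theta,\hat p_F^n[\tilde\eta])\le s\Psi(\tilde\lambda)+(\tilde s-s)\tilde g+Cs\eta^{c_0}.$$

Put $d=\frac12(\lambda^2-\tilde\lambda^2)=\log(\tilde s/s)+O(\eta)$. Replacing $\tilde\lambda$ by $\lambda$ lowers $\zeta_b$ by $d$. Since $|g''|\le1$,

$$\Psi(\lambda)\ge F_\lambda(\tilde t)\ge\Psi(\tilde\lambda)+d\tilde g-\tfrac12d^2.$$

It follows that

$$\rho(\theta,\hat p_F^n[\tilde\eta])\le s\Psi(\lambda)+\tilde g(\tilde s-s-sd)+\tfrac12sd^2+Cs\eta^{c_0}=s\Psi(\lambda)+O(1+s\eta^{c_0}).$$

Theorem 1A completes the proof of (a).

(b) Let $\mathsf s$ be uniform on $\{m,\dots,2m\}$. Given $\mathsf s=s$, draw $\theta$ from $\Pi_s$. For any rule $\hat p$,

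$$E\,B(\Pi_{\mathsf s},\hat p)-E\,B(\Pi_{\mathsf s})=E\log\frac{\hat p_{\mathsf s}(Y|X)}{\hat p(Y|X)}\ge I(\mathsf s;Y|X)=I(\mathsf s;X,Y)-I(\mathsf s;X),$$

where $I$ denotes mutual information. Theorem 1B holds along every sequence, so $B(\Pi_s)=R_N(\Theta_n[s])+o(1)$ uniformly for $s\le n^{\kappa/2}$. By Lemma 6(b),

$$I(\mathsf s;X)\le E\,\mathrm{KL}(\mathbb P_{\mathsf s}^X\|N_n(0,I))=o(1).$$

It remains to show that $I(\mathsf s;X,Y)\ge\frac12\log m-C$.

Write $\lambda_s,t_s$ for the parameters at sparsity $s$. Let

$$K=\#\{i:|U_i|>\lambda_m\},\qquad\chi(\tau)=P(|\tau+Z|>\lambda_m).$$

Given $\mathsf s=s$, the count $K$ has the law of a sum of independent Bernoulli variables. Its mean is

$$e(s)=s\chi(t_s)+(n-s)\chi(0).$$

Since $\chi(0)\le Cm/n$, its variance is at most $e(s)\le Cm$.

For $m\le s<2m$ we have $|\lambda_{s+1}-\lambda_s|\le C/(m\lambda_m)$. By Lemma 3, the same bound holds for $|t_{s+1}-t_s|$, and $\chi(t_s)\to\alpha$ uniformly on $m\le s\le2m$. As $\chi$ is 1-Lipschitz,

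$$e(s+1)-e(s)=\chi(t_{s+1})+s\{\chi(t_{s+1})-\chi(t_s)\}-\chi(0)=\alpha+o(1).$$

Let $\hat s$ minimize $|K-e(s)|$ over $m\le s\le2m$. For large $n$, $|\hat s-\mathsf s|\le(4/\alpha)|K-e(\mathsf s)|$. Hence $E|\hat s-\mathsf s|\le C\sqrt m$.

Comparison with the law on $\mathbb Z$ proportional to $e^{-|j|/\sqrt m}$ bounds the entropy of $\mathsf s-\hat s$ by $\frac12\log m+C$. The conditional entropy of $\mathsf s$ given $(X,Y)$ is no larger. Since $\mathsf s$ has entropy $\log(m+1)$, the required bound follows. ∎

## 6. Discussion

*The role of additional support points.* Cluster and bi-grid priors use extra atoms to hold down the risk beyond the first peak. Theorem 2 shows that, for every fixed $r$, three atoms determine the minimax risk to all logarithmic orders. Extra mass is still needed to build an optimal estimator, but a flat density of height about $\eta^{1+\delta}$ suffices. No thresholding is involved.

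*Limitations and open questions.* We have not optimized $\kappa$, and our value tends to zero as $r\to0$ or $r\to\infty$. The theorems do not cover a ratio $r$ that varies with $n$, and they give no rate for the $o(1)$ term in (7). When $s\eta^\kappa$ does not tend to zero, the error term can absorb $D_s$. It would be interesting to know whether

$$R_N(\Theta_n[s])=n\beta(s/n,r)-D_s+o(1)$$

holds for all $s=o(n)$. Theorems 1A and 2 prove it for $s\le n^{\kappa/2}$. In that range, Proposition 1 leaves a gap of order $\log\log s$ in the price of adaptation.

## Appendix

### A.1. Two Gaussian bounds

For $b\ge1$,

$$E\log\big(1+e^{(Z^2-b^2)/2}\big)\le Cbe^{-b^2/2}.\tag{A.1}$$

On $|Z|\le b$, the inequality $\log(1+x)\le x$ bounds the contribution by $2b\phi(b)$. On $|Z|>b$, the integrand is at most $\log2+Z^2/2$, and the contribution is $O(b\phi(b))$.

To prove (17), put $q_1=\sqrt v\,q<1$ and $q_2=(1+q_1)/2$. On $|\theta+Z|\le q_2\lambda$, the integrand is at most $3e^{-(1-q_2^2)\lambda^2/2}$. For $|\theta|\le q_1\lambda$, the complementary event has probability at most $2e^{-(q_2-q_1)^2\lambda^2/2}$. There the integrand is at most $\log4+\frac12(\theta+Z)^2$, whose $L^2$ norm is $O(\lambda^2)$. The Cauchy–Schwarz inequality finishes the proof.

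### A.2. Sums of independent Bernoulli variables

Let $W$ be a sum of independent Bernoulli variables with means $p_i$. Put $M=\sum p_i$ and $V=\sum p_i(1-p_i)$. We use two classical facts.

The inequality of Le Cam (1960) states that

$$\sum_j\big|P(W=j)-\mathrm{Poi}(M)\{j\}\big|\le2\sum_ip_i^2.$$

The local limit theorem states that, uniformly over all such sums,

$$\sup_{j\in\mathbb Z}\Big|\sqrt V\,P(W=j)-\phi\Big(\frac{j-M}{\sqrt V}\Big)\Big|\to0\qquad\text{as }V\to\infty.$$

Indeed, along any sequence with $V\to\infty$, the characteristic function of $(W-M)/\sqrt V$ tends to $e^{-\omega^2/2}$ by the central limit theorem. For $|\omega|\le\pi\sqrt V$, its modulus is at most

$$\exp\{-V(1-\cos(\omega/\sqrt V))\}\le e^{-2\omega^2/\pi^2}.$$

Fourier inversion and dominated convergence give the claim.

### A.3. The limit of $D_s$

Let $J\sim\mathrm{Bin}(s,v)$ and $m=sv$. By the algebraic identity in (28),

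$$D_s=E\log\mathrm{Poi}(m)\{J\}-\log\mathrm{Poi}(s)\{s\}.$$

Put $\omega(j)=j\log(j/m)-j+m$. Stirling's formula gives

$$-\log\mathrm{Poi}(m)\{j\}=\omega(j)+\tfrac12\log\{2\pi(j\vee1)\}+O\big(1/(j\vee1)\big).$$

As $s\to\infty$, the central limit theorem and a Taylor expansion show that $\omega(J)$ converges in law to $\alpha Z^2/2$. Also $0\le\omega(J)\le(J-m)^2/m$, and this bound has bounded second moment. Hence $E\omega(J)\to\alpha/2$.

Finally, $J/s\to v$ in probability and $P(J<m/2)=O(1/s)$. So $E\log\{(J\vee1)/s\}\to\log v$ and $E(J\vee1)^{-1}\to0$. Therefore $D_s\to-\frac12(\alpha+\log v)$.
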